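# Contact and potential energy of Bose gases with power-law interactions: an exact bound and corrections to the universal relations

Claude

*Autonomous unpublished manuscript*

## Abstract

For bosons with a repulsive $1/r^\alpha$ interaction, Tan's contact can be defined from the pair distribution function or from the equation of state. Both equal $(m\mu/\hbar^2)^2$ at low density, but simulations show that they separate as the density grows. We prove that the short-distance contact exists in the ground state and obeys an explicit thermodynamic upper bound at any density. We then calculate the corrections in the dilute gas. In two dimensions we obtain the leading difference of the two contacts in closed form for every $\alpha>2$. In three dimensions we obtain all relative corrections larger than $na^3$ to the energy, the potential energy and the contact, for every $\alpha>3$. New fractional powers appear for $\alpha<4$, and Wu's logarithmic term changes at $\alpha=4$. These terms cancel in a new universal relation between the potential energy, the contact and the chemical potential.

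## 1 Introduction

In a gas with zero-range interactions, one number controls both the probability of finding two particles close together and the response of the energy to the scattering length [1–3]. This number is Tan's contact. For dipoles, quadrupoles or Rydberg atoms the interaction has an algebraic tail, and the two roles of the contact need not coincide.

We consider bosons at $T=0$ in $d=2,3$ dimensions with
$$V(r)=Q/r^\alpha,\qquad Q>0,\quad \alpha>d. \tag{1}$$
We set $\hbar=m=1$, $\nu=1/(\alpha-2)$ and $r_0=Q^\nu$. The density is $n$, the chemical potential $\mu$, the healing length $\xi=\mu^{-1/2}$ and the scattering length $a$. The total and potential energy densities are $\mathcal E$ and $u$. It is convenient to write $\sigma=2\pi$ in 2D and $\sigma=4\pi a$ in 3D. The small parameters of the dilute gas are
$$\epsilon=1/\ln\frac{4}{\mu a^2e^{2\gamma_E+1}}\quad\text{(2D)},\qquad x=na^3\quad\text{(3D)}.$$

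Voronova, Skirdova, Kurbakov and Astrakharchik [4] matched two-body scattering to Bogoliubov theory and obtained
$$\mathcal C\simeq\mu^2,\qquad u\simeq\frac{\nu\mathcal C}{2\sigma}\simeq\frac{\nu\mu^2}{2\sigma}, \tag{2}$$
where $\mathcal C$ is the short-distance contact. For the relation between $u$ and $\mu$ they quote relative errors $O(\epsilon^2)$ in 2D and $O(x)$ in 3D. Their Monte Carlo data show that $\mathcal C$ stays close to $\mu^2$ while departing from the contact $\mathcal C_{\rm ad}$ of the adiabatic sweep theorem. At the order of Eq. (2) these three quantities are equal, so that theory cannot describe the departure.

The closest other work is by Hofmann and Zwerger [5]. In 2D they introduced a second contact, conjugate to $Q$, and estimated it for dilute dipoles up to an undetermined constant. Nonuniversal 2D energies have also been studied using an energy-dependent scattering length [6], an effective range [7], and a momentum-dependent dipolar coupling [8]. For short-range forces, the equation of state is known through the Mora–Castin term in 2D [9], and through the Lee–Huang–Yang (LHY), Wu and three-body terms in 3D [10–12]. The rigorous results of Ref. [13] at LHY order allow tails that decay faster than $r^{-4}$.

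Here we go beyond Eq. (2) in two ways. Section 2 gives exact results, valid at any density. Sections 3 and 4 give the low-density corrections. Those two sections use many-body perturbation theory, with remainders estimated by power counting as in Refs. [9–12], and are not claimed as mathematical theorems.

## 2 Exact relations at arbitrary density

### 2.1 Two-body scattering problem and the two contacts

With $z=2\nu(r_0/r)^{1/(2\nu)}$, the regular solution of $(-\Delta+V)\psi=0$ and the scattering length are [4,5]
$$\psi=2\nu K_0(z),\qquad a=(\nu e^{\gamma_E})^{2\nu}r_0\qquad\text{(2D)},$$
$$\psi=\frac{2(z/2)^\nu}{\Gamma(\nu)}K_\nu(z),\qquad a=\nu^{2\nu}\frac{\Gamma(1-\nu)}{\Gamma(1+\nu)}r_0\qquad\text{(3D)}.$$
At large $r$ these behave as $\ln(r/a)$ and $1-a/r$. Let $g_2(r)$ be the angle-averaged pair distribution function, normalized to $n^2$ at infinity. We define
$$c(r)=\sigma^2\frac{g_2(r)}{\psi^2(r)},\qquad \mathcal C=\lim_{r\to0}c(r). \tag{3}$$

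The adiabatic contact is $\mathcal C_{\rm ad}=2\sigma\,d\mathcal E/d\ln a$, with $a$ varied through $Q$. Dimensional analysis and the Hellmann–Feynman relation $u=Q\,d\mathcal E/dQ$ give the standard virial identity
$$\mathcal C_{\rm ad}=2\sigma\left[d\,n\mu-(d+2)\mathcal E\right]=\frac{2\sigma u}{\nu}. \tag{4}$$
Appendix A shows that $\int V\psi^2d^dr=\nu\sigma$. Since $u=\frac12\int Vg_2\,d^dr$,
$$\mathcal C_{\rm ad}=\langle c\rangle,\qquad \langle\cdots\rangle\equiv\frac1{\nu\sigma}\int V\psi^2(\cdots)\,d^dr. \tag{5}$$
Thus $\mathcal C$ is the value of $c(r)$ at the origin, while $\mathcal C_{\rm ad}$ and the potential energy measure its average.

Now add to $V$ a weak, thin shell $\delta V$ of radius $\rho$, which leaves the tail unchanged. To first order, $\delta\ln a=\sigma^{-1}\int\delta V\psi^2d^dr$ and $\delta\mathcal E=\frac12\int\delta Vg_2\,d^dr$. Hence
$$c(\rho)=2\sigma\,\frac{\delta\mathcal E}{\delta\ln a}\bigg|_{n,Q}. \tag{6}$$
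As in Ref. [5], the short-distance contact is a derivative at fixed tail.

### 2.2 Exact equation for the pair distribution function

We adapt to a pair of bosons the conditional-amplitude argument known for electron densities [14,15]. Take $N$ bosons in a periodic box, with $N$ minimizing $E_N-\mu N$, so that $E_N-E_{N-2}\le2\mu$. At fixed $N$ one may instead define $2\mu=E_N-E_{N-2}$.

The ground state $\Psi$ is translation invariant, and it is smooth and positive away from coincident points. For $r$ below half the box side, regard
$$\Phi(r)=\sqrt{N(N-1)}\,\Psi(\mathbf R+r\hat{\mathbf r}/2,\ \mathbf R-r\hat{\mathbf r}/2,\ \mathbf r_3,\dots,\mathbf r_N)$$
as a vector in the space of functions of $\hat{\mathbf r},\mathbf R,\mathbf r_3,\dots,\mathbf r_N$. In the norm we average over $\hat{\mathbf r}$ and $\mathbf R$ and integrate over the rest, so $\|\Phi\|^2=g_2(r)$. The Schrödinger equation reads
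$$\Big[-\partial_r^2-\frac{d-1}{r}\partial_r+V+\hat M(r)\Big]\Phi=2\mu\Phi,$$
$$\hat M=-\frac{\Delta_{\hat{\mathbf r}}}{r^2}-\frac{\Delta_{\mathbf R}}4+(H_{N-2}-E_N+2\mu)+W.$$
Here $W$ is the interaction of the pair with the other particles and with periodic images. Each of the four terms of $\hat M$ is nonnegative.

Write $\Phi=h\chi$ with $h=\sqrt{g_2}$ and $\|\chi\|=1$. Then $(\chi,\chi')=0$ and $(\chi,\chi'')=-\|\chi'\|^2$. Projecting on $\chi$ gives
$$(-\Delta+V)h=\omega(r)h,\qquad \omega=2\mu-\mathcal K,\qquad \mathcal K=\|\chi'\|^2+(\chi,\hat M\chi)\ge0. \tag{7}$$
So $\sqrt{g_2}$ solves a two-body problem with a local collision energy $\omega(r)$ that never exceeds $2\mu$.

### 2.3 Existence of the contact and a thermodynamic bound

Put $y=h/\psi$ and $G=r^{d-1}\psi^2$, so that Eq. (7) becomes $(Gy')'=-\omega Gy$. Define
$$T[\phi](r)=\int_0^r\frac{dr'}{G(r')}\int_0^{r'}G\phi\,dr'',\qquad f=T[1]. \tag{8}$$
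Because $\psi$ increases, $0\le f\le r^2/(2d)$. Let $y_\mu$ solve the Volterra equation $y_\mu=1-2\mu T[y_\mu]$. Then $\psi_\mu=\psi y_\mu$ is the regular two-body solution at energy $2\mu$. Denote its first zero by $r_*$.

The Wronskian $\mathcal W=r^{d-1}(\psi_\mu h'-h\psi_\mu')$ obeys
$$\mathcal W'=r^{d-1}\mathcal K\,h\,\psi_\mu\ge0\qquad(r<r_*).$$
It therefore has a limit as $r\to0$, possibly $-\infty$. Both $\psi_\mu$ and $\psi_\mu'$ vanish there faster than any power. A nonzero limit would force $h^2+h'^2$ to grow faster than any power of $1/r$. This is impossible, because $|h'|\le\|\Phi'\|$ and the norm and kinetic energy are finite.

Hence $\mathcal W\ge0$, and **$g_2/\psi_\mu^2$ is nondecreasing on $(0,r_*)$**. Since this ratio is nonnegative and $y_\mu(0)=1$, the limit (3) exists and is finite. No factorization of the many-body wave function has been assumed.

On $(0,r_*)$ we have $0<y_\mu\le1$, which gives $y_\mu\ge1-2\mu f$. In particular $1-2\mu f\le0$ at $r_*$, and also beyond it, since $f$ increases. With $[t]_+=\max(t,0)$, we conclude that
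$$c(r)\ge\mathcal C\,[1-2\mu f(r)]_+^2 . \tag{9}$$
Inserting this in the potential energy and letting the box grow yields, for every $\alpha>d$ and at any density,
$$\boxed{\ \mathcal C\le\frac{2\sigma\,[\,d\,n\mu-(d+2)\mathcal E\,]}{\big\langle[1-2\mu f]_+^2\big\rangle}\ } \tag{10}$$
The denominator is a positive two-body function of $\mu r_0^2$. It tends to one as $\mu\to0$, so the bound is saturated at the order of Eq. (2).

For $\alpha>d+2$ the constant $\kappa_d=2\langle f\rangle/r_0^2$ is finite. Using $[1-t]_+^2\ge1-2t$,
$$(1-2\kappa_d\,\mu r_0^2)\,\mathcal C\le\mathcal C_{\rm ad}. \tag{11}$$
The integrals of Appendix A give
$$\kappa_2=\frac{\nu^{4\nu}}2\Gamma^2(1-2\nu)\left[\frac{\Gamma(1+4\nu)}{\Gamma^2(1+2\nu)}-\frac{\Gamma^2(1-2\nu)}{\Gamma(1-4\nu)}\right], \tag{12}$$
$$\kappa_3=\nu^{4\nu}\Gamma(1-2\nu)\left[\frac{\Gamma(1+4\nu)\Gamma(1-\nu)}{\Gamma(1+2\nu)\Gamma(1+3\nu)}-\frac{\Gamma(1-2\nu)\Gamma(1-3\nu)}{\Gamma(1+\nu)\Gamma(1-4\nu)}\right]. \tag{13}$$
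For van der Waals repulsion, $\alpha=6$, these are $\kappa_2=1/2$ and $\kappa_3=2/3$. Both vanish as $2\pi^2\nu^2/3$ in the hard-core limit.

## 3 Two dimensions

### 3.1 Collision energy of a close pair

Let $L=1/(2\epsilon)=\ln(\xi/a)+O(1)$, so that $\mu\simeq2\pi n/L$. We evaluate $\mathcal K$ to leading order in $1/L$. Write $\chi=e^\Theta\Psi_{N-2}$, where $\Psi_{N-2}$ is the ground state of the remaining particles. With $2\mu=E_N-E_{N-2}$, integration by parts gives exactly
$$\mathcal K=\Big(\chi,\Big[\tfrac12\sum_{i=1}^N|\nabla_i\Theta|^2+W\Big]\chi\Big). \tag{14}$$

At distances well below $\xi$, three close particles are described by their zero-energy scattering state. To leading logarithmic order this state is $\psi(r_{12})\psi(r_{13})\psi(r_{23})$; see Ref. [16] for a systematic treatment. Indeed, the product solves the three-body equation up to cross terms $\nabla\ln\psi\cdot\nabla\ln\psi$. At hyperradius $\rho$ these are of order $\rho^{-2}\ln^{-2}(\rho/a)$. They change the logarithmic gradient only by a relative amount $1/\ln(\rho/a)$.

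A third particle therefore contributes $\ln F$ to $\Theta$ and has conditional density $nF^2$, where
$$F=\lambda(r_{13})\lambda(r_{23}),\qquad\lambda=\psi/L .$$
The normalization is fixed by $\lambda(\xi)\simeq1$. Equation (14) becomes
$$\mathcal K=\frac n2\int d^2r_3\left(|\nabla_1F|^2+|\nabla_2F|^2+|\nabla_3F|^2\right)+O(n/L^2).$$
The remainder collects terms with no large logarithmic integral. These are $W$, distances of order $\xi$ or larger, and products of gradients from two different spectators. The last involve $S(k)-1$, with $S$ the structure factor, which is small for $k\gg1/\xi$.

Two regions produce a logarithm.

**(i)** The third particle is at distance $a\ll\rho\ll r$ from one member of the pair. Then $F=\lambda(r)\lambda(\rho)$, and two of the gradients contribute. Both members together give
$$2n\lambda^2(r)\int_a^r\frac{2\pi\,d\rho}{L^2\rho}=2\mu\lambda^3(r).$$

**(ii)** It is at distance $r\ll\rho\ll\xi$ from both. Then $F=\lambda^2(\rho)$, and the squared gradients are in the ratio $1:1:4$. They give
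$$3n\int_r^\xi\lambda^2(\rho)\frac{2\pi\,d\rho}{L^2\rho}=\mu\,[1-\lambda^3(r)].$$

The sum is $\mathcal K=\mu(1+\lambda^3)$, so
$$\omega(r)=\mu\left[1-\frac{\psi^3(r)}{L^3}+O(\epsilon)\right],\qquad r\ll\xi. \tag{15}$$
A pair at $r\sim r_0$ thus collides with energy $\mu$, half of the maximum allowed by Eq. (7).

Deep in the core, a third particle within $r_0$ also admixes higher partial waves. This adds a centrifugal term of order $\epsilon^3\mu r_0^2/r^2$ to $\mathcal K$. It is negligible in what follows, because $T[r^{-2}]\sim r^{\alpha/2-1}$ is finite at the origin.

Integrating Eq. (7) gives $y=y(0)-T[\omega y]$, and hence
$$c(r)\simeq\mathcal C\,\big(1-2T[\omega](r)\big),\qquad r\ll\xi. \tag{16}$$
For $r\gg r_0$, $T[\omega]\simeq\omega r^2/4$.

Bogoliubov theory provides an independent check. Its structure factor is
$$S(k)=\frac{k}{\sqrt{k^2+4\mu}}=1-\frac{2\mu}{k^2}+\frac{6\mu^2}{k^4}-\dots \tag{17}$$
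The $k^{-4}$ term adds $(3\mu r^2/2L)\ln(r/\xi)$ to $g_2/n^2$. This corresponds to $\omega=3\mu\ln(\xi/r)/L$, which is Eq. (15) expanded near $\lambda=1$.

### 3.2 Difference between the two contacts

**For $\alpha>4$**, the average of Eq. (16) converges at $r\sim r_0$, where $\omega\simeq\mu$. Therefore $\mathcal C_{\rm ad}/\mathcal C-1=-2\mu\langle f\rangle=-\kappa_2\mu r_0^2$.

**For $\alpha=4$**, all scales between $r_0$ and $\xi$ contribute. With $l=\ln(r/a)$, the weight in Eq. (5) is $2r_0^2l^2\,dl/r^2$. The relative difference is
$$-\mu r_0^2\int_0^Ll^2\left(1-\frac{l^3}{L^3}\right)dl=-\frac{\mu r_0^2L^3}{6}.$$

**For $2<\alpha<4$**, we write Eq. (5) as
$$\mathcal C_{\rm ad}-\mathcal C=\frac{2\pi}{\nu}\int VD\,d^2r,\qquad D=g_2-\frac{\mathcal C\psi^2}{4\pi^2}.$$
By Eq. (16), $D=O(n^2\mu r^2)$ for $r_0\lesssim r\ll\xi$. The integral is thus dominated by $r\sim\xi$, where Bogoliubov theory applies. There $\mathcal C\psi^2/4\pi^2={\rm const}+(n\mu/\pi)\ln r$ to first order in $\epsilon$, and
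$$D(r)=n\int\frac{d^2k}{(2\pi)^2}\left[S(k)-1+\frac{2\mu}{k^2}\right](e^{i\mathbf k\cdot\mathbf r}-1).$$
The term $2\mu/k^2$ subtracts the logarithm, and the constant is fixed by $D\to0$ for $r\ll\xi$. The integrals (A.3) and (A.4) then give
$$\frac12\int VD\,d^2r=-B_\alpha\,nQ\mu^{\alpha/2},\qquad B_\alpha=\frac{\alpha\,\Gamma^2(-\alpha/2)\,\Gamma\!\left(\frac{\alpha+1}2\right)}{4\sqrt\pi\,\Gamma(\alpha/2)}. \tag{18}$$

Collecting the three cases, each with relative accuracy $O(\epsilon)$,
$$\boxed{\ \frac{\mathcal C_{\rm ad}}{\mathcal C}-1=\begin{cases}-(\alpha-2)B_\alpha\,(\mu r_0^2)^{\alpha/2-1}/\epsilon,&2<\alpha<4,\\[2pt]-\mu r_0^2/(48\epsilon^3),&\alpha=4,\\[2pt]-\kappa_2\,\mu r_0^2,&\alpha>4.\end{cases}\ } \tag{19}$$
By Eq. (4), this is also the leading correction to $u=\mathcal C/[4\pi(\alpha-2)]$. For $\alpha>4$ it is half of the largest deficit allowed by Eq. (11), so that bound has the right order.

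For dipoles $B_3=8/3$, and Eq. (18) is the dipolar contact of Ref. [5]. It is smaller by a factor of order $\epsilon$ than the estimate made there, which evaluates the whole mean-field energy at collision energy $\mu$. The factor arises because $D$ is only of order $\epsilon n^2$ at $r\sim\xi$.

### 3.3 Relations to the chemical potential

The zero-range pressure is [9]
$$P_0=\frac{\mu^2}{8\pi}\left[\frac1\epsilon+\frac12+\frac{8I}{\pi}\epsilon+O(\epsilon^2)\right],\qquad I\simeq1.0005.$$
Since $\partial\epsilon^{-1}/\partial\ln a=-2$ at fixed $\mu$, the corresponding contact is
$$-4\pi\frac{\partial P_0}{\partial\ln a}=\mu^2Z,\qquad Z=1-\frac{8I}\pi\epsilon^2+O(\epsilon^3). \tag{20}$$
Both contacts share this series, for every $\alpha$.

For $\alpha<4$ we can also separate their power corrections. By Eqs. (4) and (6), the quantity (18) equals $-Q\,\partial P/\partial Q$ at fixed $a$ and $\mu$. Hence
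$$P=P_0+\frac{B_\alpha Q\mu^{1+\alpha/2}}{4\pi}\left[\frac1\epsilon+{\rm const}+O(\epsilon)\right].$$
Differentiating at fixed $Q$ gives $\mathcal C$, and differentiating with $Q\propto a^{\alpha-2}$ gives $u$:
$$\frac{\mathcal C}{\mu^2}\simeq Z+2B_\alpha(\mu r_0^2)^{\alpha/2-1},\qquad \frac{4\pi(\alpha-2)u}{\mu^2}\simeq Z-\frac{(\alpha-2)B_\alpha}{\epsilon}(\mu r_0^2)^{\alpha/2-1}. \tag{21}$$
The power terms are shifts relative to a short-range gas with the same $a$ and $\mu$. The shift of $\mathcal C$ is smaller than that of $\mathcal C_{\rm ad}$ by a factor $2\epsilon/(\alpha-2)$, and its sign is opposite to that of $Z-1$. Both facts keep $\mathcal C$ close to $\mu^2$.

## 4 Three dimensions

### 4.1 Equation of state

Let $g=4\pi a$ and $s=\alpha-3$. The amplitude for scattering two condensate particles to momenta $\pm\mathbf k$ is
$$g_k=g-\int V\psi\left(1-\frac{\sin kr}{kr}\right)d^3r .$$
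For $3<\alpha\le4$ and $ka\ll1$, the integral is dominated by $r\sim1/k$, where $\psi\simeq1$. For some $\delta>0$,
$$g_k=g\left[1-b\,(ka)^s+O\big((ka)^{1+\delta}\big)\right],\qquad b=\frac{\pi\,Q\,a^{2-\alpha}}{2\Gamma(\alpha-1)\cos(\pi\alpha/2)}. \tag{22}$$
For $\alpha>4$ the tail term belongs to the remainder and can be dropped.

Appendix B shows that only two contributions exceed relative order $x$. One is Wu's term $w\,x\ln x$, with $w=8(4\pi/3-\sqrt3)$ [11,12]. The other is the zero-point energy
$$\mathcal E_1=\frac12\int\frac{d^3k}{(2\pi)^3}\left[\frac k2\sqrt{k^2+4ng_k}-\frac{k^2}2-ng_k+\frac{n^2g_k^2}{k^2}\right], \tag{23}$$
cut off at a small fixed multiple of $1/a$. Its part with $k\gg1/\xi$ is
$$\frac{n^3}{2\pi^2}\int\frac{g_k^3}{k^2}\,dk. \tag{24}$$
The cutoff, and any term of $g_k^3$ with a power of $k$ above one, therefore affect the energy only at relative order $x$.

We expand Eq. (23) in $b$ and set $k=2\sqrt{gn}\,t$. For $js<1$ the term of order $b^j$ converges without a cutoff. The subtractions are pure powers of $t$, so this term is the analytic continuation of
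$$\frac{4(gn)^{5/2}}{\pi^2}\binom{1/2}{j}(-b)^j(16\pi x)^{js/2}\int_0^\infty t^{3+js}(1+t^2)^{1/2-j}dt.$$
We use Eq. (A.4) and $(-1)^j\binom{1/2}j=-\Gamma(j-\frac12)/(2\sqrt\pi\,j!)$. Relative to $gn^2/2$, the term equals $A_jx^{(1+js)/2}$, where
$$A_j=-\frac{16}{\pi}\,\frac{b^j}{j!}\,(16\pi)^{js/2}\,\Gamma\!\left(2+\frac{js}2\right)\Gamma\!\left(j-\frac52-\frac{js}2\right). \tag{25}$$
For $j=0$ this is the LHY coefficient $128/(15\sqrt\pi)$.

If $js=1$, then $g_k^3$ contains the term $g^3\binom3j(-b)^jka$, and Eq. (24) is logarithmic. Since $\int_{1/\xi}^{1/a}dk/k\simeq-\frac12\ln x$, it contributes $w_\alpha x\ln x$ with $w_\alpha=-8\binom3j(-b)^j$. This happens at exactly three exponents:
$$w_4=24b,\qquad w_{7/2}=-24b^2,\qquad w_{10/3}=8b^3. \tag{26}$$
For all other $\alpha$, $w_\alpha=0$. At $\alpha=4$ one has $a=r_0$ and $b=\pi/4$, so $w_4=6\pi$.

For every fixed $\alpha>3$ we obtain
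$$\boxed{\ \mathcal E=\frac{gn^2}2\Big[1+\sum_{0\le j<1/s}A_j\,x^{(1+js)/2}+(w+w_\alpha)\,x\ln x+O(x)\Big]\ } \tag{27}$$
The LHY term survives for all $\alpha>3$. The correction that follows it has Wu's universal form only for $\alpha>4$.

### 4.2 Tan's contact and universal relations

Equation (6), with $\rho\sim r_0$, gives $c(\rho)$ as the derivative of Eq. (27) at fixed $Q$, up to relative order $x$. To the same accuracy $c(\rho)=\mathcal C$. Indeed, in 3D the spectator integral in Eq. (14) converges at large distances, where the gradients fall as $a/r_{13}^2$. Thus $\mathcal K=O\big(na(1+r_0^2/r^2)\big)$ in the core, and $T[\omega]=O(x)$ in Eq. (16).

Consider a term $(gn^2/2)\,\eta$ of the energy that scales as $n^pa^qQ^j$. It adds $p\eta$ to $(\mu/gn)^2$ and $q\eta$ to $\mathcal C/(gn)^2$. Since $Q\propto a^{s+1}$ along the adiabatic sweep, it adds $[q+j(s+1)]\eta$ to $\mathcal C_{\rm ad}/(gn)^2$. Products of corrections and derivatives of $\ln x$ contribute only $O(x)$.

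The $A_j$ terms have $p=(5+js)/2$ and $q=p-j$. So does the $w_\alpha$ term, with $j=1/s$. Wu's term has $p=3$, $q=4$ and $j=0$. Define
$$\tau=\sum_{1\le j<1/s}jA_j\,x^{(1+js)/2}+\frac{w_\alpha}{s}\,x\ln x,$$
which vanishes for $\alpha>4$. Then
$$\frac{\mathcal C}{\mu^2}=1+w\,x\ln x-\tau+O(x), \tag{28}$$
$$\frac{\mathcal C_{\rm ad}}{\mu^2}=\frac{8\pi a(\alpha-2)u}{\mu^2}=1+w\,x\ln x+(\alpha-3)\,\tau+O(x). \tag{29}$$

The LHY term cancels in both ratios, as found in Ref. [4]. The error $O(x)$ quoted there for the potential energy is, however, too small for every $\alpha$. For $\alpha>4$ it misses a logarithm that follows directly from Wu's term. For $3<\alpha<4$ the leading correction is the larger power $(\alpha-3)A_1x^{\alpha/2-1}$, with $A_1<0$.

The exponent $\alpha=4$ is one of those simulated in Ref. [4]. There
$$\frac{\mathcal C}{\mu^2}=1+\Big(\frac{14\pi}3-8\sqrt3\Big)x\ln x+O(x),\qquad \frac{\mathcal C_{\rm ad}}{\mu^2}=1+\Big(\frac{50\pi}3-8\sqrt3\Big)x\ln x+O(x). \tag{30}$$
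The two coefficients are $0.80$ and $38.5$. The tail almost cancels Wu's logarithm in $\mathcal C/\mu^2$ and almost doubles it in $\mathcal C_{\rm ad}/\mu^2$. This is consistent with the reported closeness of $\mathcal C$ to $\mu^2$, although a quantitative comparison needs the $O(x)$ terms.

The difference can be checked in coordinate space, without using Eq. (6). The $k^{-4}$ term of Eq. (17) gives $c(r)/\mathcal C=1-3\mu ar$ for $a\ll r\ll\xi$. At $\alpha=4$, Eq. (5) then yields
$$\mathcal C_{\rm ad}/\mathcal C-1\simeq-6\mu a^2\ln(\xi/a)\simeq12\pi x\ln x,$$
in agreement with Eq. (30).

Finally, eliminating $\tau$ between Eqs. (28) and (29) removes all tail terms at once. For every $\alpha>3$,
$$\boxed{\ 8\pi a\,u+\frac{\alpha-3}{\alpha-2}\,\mathcal C=\mu^2\left[1+8\Big(\frac{4\pi}3-\sqrt3\Big)x\ln x+O(x)\right]\ } \tag{31}$$

## 5 Summary

At any density, the square root of the ground-state pair distribution obeys a two-body equation with collision energy at most $2\mu$. This proves that the short-distance contact exists and gives the bounds (9)–(11). For $\alpha=6$, with units restored, they read
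$$\Big(1-\frac{m\mu r_0^2}{\hbar^2}\Big)\mathcal C\le\frac{8\pi mn}{\hbar^2}\Big(\mu-\frac{2E}N\Big)\qquad\text{(2D)},$$
$$\Big(1-\frac{4m\mu r_0^2}{3\hbar^2}\Big)\mathcal C\le\frac{8\pi mna}{\hbar^2}\Big(3\mu-\frac{5E}N\Big)\qquad\text{(3D)}.$$

In the dilute gas we have obtained the corrections to Eq. (2), the equation of state (27), and the relation (31). Table 1 lists the leading terms. The potential energy follows from $u=\nu\mathcal C_{\rm ad}/2\sigma$.

| Geometry and exponent | $\mathcal C_{\rm ad}/\mathcal C-1$ | $\mathcal C/\mu^2-1$ |
|---|---|---|
| 2D, $2<\alpha<4$ | $-(\alpha-2)B_\alpha(\mu r_0^2)^{\alpha/2-1}/\epsilon$ | $Z-1+2B_\alpha(\mu r_0^2)^{\alpha/2-1}$ |
| 2D, $\alpha=4$ | $-\mu r_0^2/(48\epsilon^3)$ | $Z-1$ |
| 2D, $\alpha>4$ | $-\kappa_2\mu r_0^2$ | $Z-1$ |
| 3D, $3<\alpha<4$ | $(\alpha-2)A_1x^{\alpha/2-1}$ | $-A_1x^{\alpha/2-1}$ |
| 3D, $\alpha=4$ | $12\pi\,x\ln x$ | $(14\pi/3-8\sqrt3)\,x\ln x$ |
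| 3D, $\alpha>4$ | $O(x)$ | $(32\pi/3-8\sqrt3)\,x\ln x$ |

*Table 1. Leading corrections to the universal relations. The quantities $\kappa_2$, $B_\alpha$, $Z$ and $A_1$ are given in Eqs. (12), (18), (20) and (25).*

Two questions remain open. The $O(x)$ coefficients in 3D require the solution of the three-body problem for the potential (1). We also have no exact lower bound on $\mathcal C$ to accompany Eq. (10).

## Appendix A. Details of the integration

**Two-body averages.** The zero-energy equation implies $(-\Delta+V)(r\psi')=(\alpha-2)V\psi$, that is,
$$\big[G\,(r\psi'/\psi)'\big]'=-(\alpha-2)\,GV.$$
The bracket vanishes at $r=0$ and tends to $-a^{d-2}$ at infinity. Therefore $\int V\psi^2d^dr=\nu\sigma$, and the fraction of this weight lying beyond $r$ is
$$1+a^{2-d}G\,(r\psi'/\psi)'.$$
The average $\langle f\rangle$ is the integral of this fraction times $f'$. Inserting Eq. (8) and exchanging the integrations gives
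$$\langle f\rangle=\int_0^\infty r^{d-1}\psi\,\big(\tilde\psi-a^{2-d}r\psi'\big)\,dr,\qquad\tilde\psi=\psi\int_r^\infty\frac{dr'}{G}. \tag{A.1}$$
Here $\tilde\psi$ is the second zero-energy solution. It equals $I_0(z)$ in 2D and $\Gamma(1+\nu)(2/z)^\nu I_\nu(z)/r$ in 3D.

The integral (A.1) converges for $\alpha>d+2$. We may therefore insert a power of $z$, evaluate its two terms separately, and continue that power to zero. Integration by parts turns the second term into $\frac d2a^{2-d}\int r^{d-1}\psi^2dr$. With $r=\ell(z/2)^{-2\nu}$ and $\ell=\nu^{2\nu}r_0$, both terms reduce to the Mellin transforms
$$\begin{aligned}\int_0^\infty z^{t-1}K_\beta I_\beta\,dz&=\frac{2^{t-2}\,\Gamma(1-t)\Gamma(\frac t2)\Gamma(\frac t2+\beta)}{\Gamma(1-\frac t2)\Gamma(1-\frac t2+\beta)},\\ \int_0^\infty z^{t-1}K_\beta^2\,dz&=\frac{2^{t-3}\,\Gamma^2(\frac t2)\Gamma(\frac t2+\beta)\Gamma(\frac t2-\beta)}{\Gamma(t)},\end{aligned} \tag{A.2}$$
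continued to $t=-4\nu$. In 2D, $\beta=0$ and the two terms are
$$\frac{\ell^2}4\frac{\Gamma(1+4\nu)\Gamma^2(1-2\nu)}{\Gamma^2(1+2\nu)},\qquad-\frac{\ell^2}4\frac{\Gamma^4(1-2\nu)}{\Gamma(1-4\nu)}.$$
In 3D, $\beta=\nu$ and they are
$$\frac{\ell^2}2\frac{\Gamma(1+4\nu)\Gamma(1-\nu)\Gamma(1-2\nu)}{\Gamma(1+2\nu)\Gamma(1+3\nu)},\qquad-\frac{\ell^2}2\frac{\Gamma^2(1-2\nu)\Gamma(1-3\nu)}{\Gamma(1+\nu)\Gamma(1-4\nu)}.$$
Their sums give Eqs. (12) and (13).

**Many-body integrals.** For $2<\alpha<4$,
$$\int\frac{e^{i\mathbf k\cdot\mathbf r}-1}{r^\alpha}\,d^2r=\pi\,2^{2-\alpha}\,\frac{\Gamma(1-\alpha/2)}{\Gamma(\alpha/2)}\,k^{\alpha-2}. \tag{A.3}$$
The momentum integrals follow from
$$\int_0^\infty\frac{t^{p-1}\,dt}{(1+t^2)^q}=\frac{\Gamma(p/2)\,\Gamma(q-p/2)}{2\Gamma(q)}. \tag{A.4}$$
Continuing this formula in $p$ is equivalent to subtracting the powers that diverge at large $t$. In particular, for $2<\alpha<4$,
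$$\int_0^\infty t^{\alpha-1}\Big[\frac t{\sqrt{1+t^2}}-1+\frac1{2t^2}\Big]dt=\frac{\Gamma(\frac{\alpha+1}2)\,\Gamma(-\frac\alpha2)}{2\sqrt\pi}.$$
With $k=2\sqrt\mu\,t$, this and Eq. (A.3) give Eq. (18).

## Appendix B. Power counting in three dimensions

We use the effective theory of Ref. [12], in analytic regularization, and add the nonlocal vertex $-gb(ka)^s$.

At momenta of order $1/\xi$, each loop costs a factor $a/\xi\sim x^{1/2}$. Replacing a vertex $g$ by a tail vertex costs $(a/\xi)^s$. A diagram with $l$ loops and $j$ tail vertices thus has relative order $x^{(l+js)/2}$, up to logarithms.

- For $l=0$ the tail vertex carries zero momentum and vanishes. The energy is $gn^2/2$, with the exact scattering length.
- For $l=1$ the diagrams sum to Eq. (23). Replacing $\mu$ by $gn$ in them changes the energy at relative order $x$.
- For $l=2$ and $j=0$ the diagrams are those of the zero-range gas. They give $w\,x\ln x+O(x)$ [11,12].
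- All other diagrams have $l+js>2$ and are $o(x)$.

Momenta of order $1/a$ generate local couplings. The leading ones beyond $g$ are a three-body coupling of order $a^4$ and two-body couplings with two derivatives. They contribute at relative orders $x$ and $x^{3/2}$, respectively. A change of the potential at $r\sim r_0$ acts only through $a$ and such local couplings. The remainder in Eq. (27) therefore stays $O(x)$ under the derivative (6).
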